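\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ct}[1]{\tilde{C}_{\infty ,\infty }^{#1}}

\begin{document}
\title[Nondegenerate L\'{e}vy operators]{On the Cauchy problem for
nondegenerate L\'{e}vy operators in generalized H\"{o}lder spaces: a short
proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mikulevi\v{c}ius and Xu on parabolic
equations driven by a nondegenerate L\'{e}vy measure with O-regularly varying
tail. The gain of regularity is obtained from the inequalities of Jensen and
Bernstein and from Taylor's formula, without estimating a symbol or a heat
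kernel. One of the three original assumptions is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha \in (0,2)$, and let $\nu $ be a L\'{e}vy measure on
$\R^{d}\setminus \{0\}$. We write $\nu \in \mathfrak{A}^{\alpha }$ if
\begin{equation*}
\alpha =\inf \Big\{ \sigma <2:\int_{|y|\leq 1}|y|^{\sigma }\nu (dy)<\infty \Big\}
\end{equation*}
and
\begin{align}
&\int_{|y|>1}|y|\,\nu (dy)<\infty &&\text{when }\alpha >1,  \label{tail} \\
&\int_{R<|y|\leq R'}y\,\nu (dy)=0,\quad 0<R<R'<\infty , &&\text{when }\alpha =1.
\label{canc}
\end{align}
Such a measure defines the operator
\begin{equation}
Lv(x)=\int \Delta _{y}v(x)\,\nu (dy),\quad
\Delta _{y}v(x)=v(x+y)-v(x)-\chi _{\alpha }(y)\,y\cdot \nabla v(x),  \label{op}
\end{equation}
where $\chi _{\alpha }(y)$ equals $0$, $1_{\{|y|\leq 1\}}$ or $1$ according
as $\alpha <1$, $\alpha =1$ or $\alpha >1$. Our subject is the problem
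\begin{equation}
\partial _{t}u=Lu-\lambda u+f\ \text{ in }H_{T}=[0,T]\times \R^{d},\qquad
u(0,\cdot )=0,  \label{eq}
\end{equation}
with $\lambda \geq 0$. The input $f$ is only measurable in time, so, as in
\cite{mx}, (\ref{eq}) means that
\begin{equation}
u(t,x)=\int_{0}^{t}[Lu-\lambda u+f](s,x)\,ds,\quad (t,x)\in H_{T}.  \label{int}
\end{equation}

Regularity is measured by the nondecreasing function
\begin{equation*}
w(r)=\nu (\{|y|>r\})^{-1},\quad r>0.
\end{equation*}
It defines a scale $\Ct{\beta }$, $\beta >0$, of generalized H\"{o}lder
spaces with norms $|\cdot |_{\beta ,\infty }$ (see Section 2.2). For these to
be norms one needs $w(1)<\infty $, which is understood throughout. The
function $w$ is called O-regularly varying (O-RV) at zero if
\begin{equation*}
r_{1}(\varepsilon )=\limsup_{x\rightarrow 0}\frac{w(\varepsilon x)}{w(x)}<\infty ,
\quad \varepsilon >0.
\end{equation*}
It then has indices (see \cite{aa}, \cite{bgt})
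\begin{equation}
p_{1}=\lim_{\varepsilon \rightarrow 0}\frac{\log r_{1}(\varepsilon )}{\log \varepsilon }
\ \leq \ q_{1}=\lim_{\varepsilon \rightarrow \infty }\frac{\log r_{1}(\varepsilon )}{\log \varepsilon }.
\label{ind}
\end{equation}
We give a new proof of the following result of Mikulevi\v{c}ius and Xu
\cite[Theorem 1]{mx}.

\begin{theorem}
\label{main}Let $\beta >0$, $\lambda \geq 0$ and $\nu \in \mathfrak{A}^{\alpha }$.
Suppose that $w$ is O-RV at zero and that the following hold.

\textbf{A.} The indices satisfy
\begin{align*}
0<p_{1}\leq q_{1}<1&\quad \text{when }\alpha <1, \\
1\leq p_{1}\leq q_{1}<2&\quad \text{when }\alpha =1, \\
1<p_{1}\leq q_{1}<2&\quad \text{when }\alpha >1.
\end{align*}

\textbf{B.} For some $c_{0}>0$,
\begin{equation*}
w(R)\int_{|y|\leq R}|\xi \cdot y|^{2}\nu (dy)\geq c_{0}^{2}R^{2}|\xi |^{2},
\quad R\in (0,1],\ \xi \in \R^{d}.
\end{equation*}

Then, for every $f\in \Ct{\beta }(H_{T})$, problem (\ref{eq}) has exactly one
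solution $u\in \Ct{1+\beta }(H_{T})$. With $\rho _{\lambda }(T)=\frac{1}{\lambda }\wedge T$,
it satisfies
\begin{align}
|u|_{\beta ,\infty }&\leq C\rho _{\lambda }(T)|f|_{\beta ,\infty },  \label{e1} \\
|u|_{1+\beta ,\infty }&\leq C[1+\rho _{\lambda }(T)]\,|f|_{\beta ,\infty },  \label{e2}
\end{align}
and, for $\mu \in [0,1]$ and $0\leq t'<t\leq T$,
\begin{equation}
|u(t,\cdot )-u(t',\cdot )|_{\mu +\beta ,\infty }\leq
C\big\{ (t-t')^{1-\mu }+[1+\rho _{\lambda }(T)](t-t')\big\} |f|_{\beta ,\infty }.
\label{e3}
\end{equation}
Here $C$ is independent of $f,\lambda ,T$ and $\mu $.
\end{theorem}

Assumptions \textbf{A} and \textbf{B} are those of \cite{mx}; we have only
written \textbf{B} in terms of $\nu $ instead of the rescaled measures
$w(R)\nu (R\,dy)$. The original statement has a third assumption, \textbf{C}:
$\int_{1}^{\infty }w(t)^{1/q_{1}}t^{-N_{0}}dt<\infty $ for some $N_{0}>2$. It
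implies $w(1)<\infty $ and plays no other role here.

\begin{example}
\label{ex}The measure need not have a density, even along rays. Let
$e_{1},\ldots ,e_{d}$ be the standard basis, and let $\nu $ put mass
$2^{k\alpha }$ at each of the points $\pm 2^{-k}e_{i}$, $k\in \mathbf{Z}$
(compare \cite{dr}). Then $w(r)$ is comparable to $r^{\alpha }$, so
$p_{1}=q_{1}=\alpha $, and the atoms in $\{R/2<|y|\leq R\}$ give \textbf{B}.
If only the atoms with $k\geq -1$ are kept, \textbf{C} fails, but Theorem
\ref{main} still applies.
\end{example}

H\"{o}lder estimates for stable-like operators were proved, for instance, in
\cite{ba}, \cite{dk} and \cite{mp}. Several other methods have been used
since. K\"{u}hn \cite{ku} starts from a gradient bound for the transition
semigroup; such bounds are derived from the symbol in \cite{ssw}. Hao, Wang
and Wu \cite{hww} combine Littlewood--Paley theory with heat kernel
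estimates. Ling and Zhao \cite{lz} use the frequency localized maximum
principle of Wang and Zhang \cite{wz}. That principle does not apply directly
to singular measures. Li and Zhao \cite{liz} recently extended it to
nondegenerate stable measures of order $\alpha <1$, by cutting each frequency
annulus into cones and arguing by compactness along rays. The papers
\cite{hww}, \cite{lz} and \cite{liz} allow variable coefficients or a drift,
which are not considered here. On the other hand, they rely on the structure
of stable measures, which is absent in Example \ref{ex}.

The closest work is \cite{mx} itself. From it we keep the use of Duhamel's
formula on each Littlewood--Paley block, and the aim of showing that the
semigroup $P_{t}$ of $L$ decays like $e^{-ct/w(N^{-j})}$ on functions with
frequencies of size $N^{j}$. In \cite[Lemma 6]{mx} this decay is proved by
rescaling the process, removing its large jumps, and estimating a kernel in
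weighted $L^{2}$ through derivatives of the truncated symbol. We replace that
argument by two inequalities for the carr\'{e} du champ
\begin{equation}
\Gamma (v)(x)=\int |v(x+y)-v(x)|^{2}\nu (dy).  \label{gam}
\end{equation}
With $|\cdot |_{0}$ denoting the supremum norm, they read
\begin{equation*}
t\,|\Gamma (P_{t}v)|_{0}\leq |v|_{0}^{2},\qquad
|v|_{0}^{2}\leq Cw(N^{-j})\,|\Gamma (v)|_{0}.
\end{equation*}
The first comes from Jensen's inequality and needs no assumption on the
L\'{e}vy measure. The second holds for $v$ with frequencies of size $N^{j}$;
it is assumption \textbf{B} with $\xi =\nabla v(x)$, followed by Taylor's
formula. Together they show that $P_{t}$ halves $|v|_{0}$ in a time of order
$w(N^{-j})$.

The first inequality is known. It is the reverse local Poincar\'{e}
inequality of the Bakry--\'{E}mery calculus, and we repeat its usual proof
(see \cite[Section 4.7]{bgl} for diffusions, and \cite{hp}, \cite{lp} for
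such lower variance bounds on Poisson space). A related use of quadratic
auxiliary functions for nonlocal equations is made in \cite{cdv}. We do not
know of an earlier source for the second inequality or for the combination of
the two.

The rest of the proof is also shorter, because $L$ is a bounded operator on
each block. The time estimate (\ref{e3}) is read off from the equation,
uniqueness is that of a linear ordinary differential equation, and the
solution is the sum of its blocks. The fractional powers of $L$, the
equivalent norms and the limiting argument of \cite{mx} are not needed.

Section 2 fixes the notation and bounds $L$ on the blocks. Section 3 contains
the two inequalities and the proof of Theorem \ref{main}. The elementary
facts about $w$ that we use are proved in the Appendix.

\section{Notation, function spaces and continuity of the operator}

\subsection{Basic notation}

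From now on the assumptions of Theorem \ref{main} are in force. Functions are
Borel and may be complex valued. We write $|v|_{0}$ for the supremum of $|v|$
over its domain, $\R^{d}$ or $H_{T}$, and $D^{2}v$ for the Hessian in $x$.
The space $C_{b}^{\infty }$ consists of the smooth functions on $\R^{d}$ that
are bounded together with each of their derivatives. The Fourier transform is
$\hat{v}(\xi )=\int e^{-2\pi ix\cdot \xi }v(x)dx$. Positive constants $c,C$
may change from line to line. They never depend on $j,\lambda ,T,\mu $ or on
the functions being estimated.

Let $m(r)$ be $r\wedge 1$, $r^{2}\wedge 1$ or $r^{2}\wedge r$ according as
$\alpha <1$, $\alpha =1$ or $\alpha >1$. By Lemma \ref{orv} in the Appendix,
for $R\in (0,1]$,
\begin{gather}
w(R)\leq C(p)R^{p},\quad 0<p<p_{1},  \label{w1} \\
\int_{|y|\leq R}\frac{|y|^{2}}{R^{2}}\,\nu (dy)\leq
\int m\Big( \frac{|y|}{R}\Big) \nu (dy)\leq \frac{C}{w(R)}.  \label{w2}
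\end{gather}
In particular, $L$ maps $C_{b}^{\infty }$ into itself.

We use one standard fact from probability. There is a L\'{e}vy process $Z$
whose semigroup $P_{t}v(x)=\mathbf{E}v(x+Z_{t})$ satisfies
\begin{equation}
P_{t}v=v+\int_{0}^{t}P_{s}Lv\,ds,\quad v\in C_{b}^{\infty }.  \label{dyn}
\end{equation}
(See \cite[Theorem 31.5]{sa} for compactly supported $v$; the general case
follows by a cutoff and dominated convergence.) Each $P_{t}$ is an average of
translations. Hence it does not increase $|\cdot |_{0}$, and it commutes with
convolutions and with $L$. Formula (\ref{dyn}) for $Lv$ shows that
$s\mapsto P_{s}Lv$ is continuous in the supremum norm. Thus
$\partial _{t}P_{t}v=P_{t}Lv=LP_{t}v$ holds in that norm.

\subsection{Function spaces and continuity of the operator}

Fix $N>1$ and a smooth function $\phi $ supported in
$\{N^{-1}\leq |\xi |\leq N\}$ such that
$\sum_{j\in \mathbf{Z}}\phi (N^{-j}\xi )=1$ for $\xi \neq 0$. Define Schwartz
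functions $\varphi _{j}$ by
\begin{equation*}
\hat{\varphi}_{j}(\xi )=\phi (N^{-j}\xi ),\quad j\geq 1,\qquad
\hat{\varphi}_{0}=1-\sum_{j\geq 1}\hat{\varphi}_{j},
\end{equation*}
and put
\begin{equation*}
v_{j}=v\ast \varphi _{j},\qquad \tau _{j}=w(N^{-j}),\qquad j\geq 0.
\end{equation*}
Convolutions are always taken in $x$. For $\beta >0$, a tempered distribution
$v$ belongs to $\Ct{\beta }(\R^{d})$ if
\begin{equation*}
|v|_{\beta ,\infty }=\sup_{j\geq 0}\tau _{j}^{-\beta }|v_{j}|_{0}<\infty .
\end{equation*}
By (\ref{w1}), $\sum_{j}\tau _{j}^{\beta }<\infty $. So the expansion
$v=\sum_{j}v_{j}$, valid in the sense of distributions, converges uniformly,
and we identify $v$ with its bounded continuous sum. The space
$\Ct{\beta }(H_{T})$ consists of the functions $u$ on $H_{T}$ with
$u(t,\cdot )\in \Ct{\beta }(\R^{d})$ for all $t$ and
$|u|_{\beta ,\infty }=\sup_{t\leq T}|u(t,\cdot )|_{\beta ,\infty }<\infty $.

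The $j$-th block lies in the linear space
\begin{equation*}
X_{j}=\{g\ast \varphi _{j}:g\text{ is bounded on }\R^{d}\}\subset C_{b}^{\infty },
\end{equation*}
which every $P_{t}$ maps into itself. We recall Bernstein's inequalities and
their standard proof (see \cite[Lemma 2.1]{bcd}).

\begin{lemma}
\label{bern}For $v\in X_{j}$,
\begin{gather*}
|\nabla v|_{0}\leq CN^{j}|v|_{0},\quad |D^{2}v|_{0}\leq CN^{2j}|v|_{0},\qquad j\geq 0, \\
|\nabla v|_{0}\geq cN^{j}|v|_{0},\qquad j\geq 1.
\end{gather*}
\end{lemma}

\begin{proof}
Choose Schwartz functions $h_{0},\ldots ,h_{d}$ such that $\hat{h}_{0}=1$ on
$\{|\xi |\leq N\}$ and, for $k\geq 1$,
$\hat{h}_{k}(\xi )=\xi _{k}/(2\pi i|\xi |^{2})$ on the support of $\phi $.
Let $h_{k}^{j}(x)=N^{jd}h_{k}(N^{j}x)$. The identities
\begin{equation*}
v=h_{0}^{j}\ast v\quad (j\geq 0),\qquad
N^{j}v=\sum_{k=1}^{d}h_{k}^{j}\ast \partial _{k}v\quad (j\geq 1)
\end{equation*}
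hold for $v=\varphi _{j}$ by Fourier transform, hence for all $v\in X_{j}$.
Apply Young's inequality to the derivatives of the first identity, and to the
second identity.
\end{proof}

\begin{lemma}
\label{cont}(i) If $v\in X_{j}$, $j\geq 0$, then $|Lv|_{0}\leq C\tau _{j}^{-1}|v|_{0}$.

(ii) If $v\in \Ct{1+\beta }(\R^{d})$, then the integral in (\ref{op})
converges absolutely, and
\begin{equation*}
Lv=\sum_{j\geq 0}Lv_{j},\qquad
|Lv_{j}|_{0}\leq C\tau _{j}^{\beta }|v|_{1+\beta ,\infty },\qquad
(Lv)\ast \varphi _{j}=Lv_{j}.
\end{equation*}
\end{lemma}

\begin{proof}
(i) Taylor's formula and Lemma \ref{bern} give
\begin{equation}
\big| \Delta _{y}v+1_{\{\alpha =1\}}1_{\{N^{-j}<|y|\leq 1\}}\,y\cdot \nabla v\big| _{0}
\leq Cm(N^{j}|y|)\,|v|_{0}.  \label{tay}
\end{equation}
The term added to $\Delta _{y}v$ has $\nu $-integral zero by (\ref{canc}), so
the claim follows from (\ref{w2}).

(ii) The bound on $Lv_{j}$ follows from (i). If $\alpha \geq 1$, then
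$p_{1}(1+\beta )>1$, so (\ref{w1}) and Lemma \ref{bern} give
$\sum_{j}N^{j\varepsilon }|\nabla v_{j}|_{0}<\infty $ for some $\varepsilon >0$.
In that case $v$ is continuously differentiable and
$\nabla v=\sum_{j}\nabla v_{j}$. Hence
$\Delta _{y}v=\sum_{j}\Delta _{y}v_{j}$ for every $\alpha $.

Next, $\sum_{j}\int |\Delta _{y}v_{j}|_{0}\,\nu (dy)<\infty $. Indeed, the
right side of (\ref{tay}) for $v_{j}$ has integral at most
$C\tau _{j}^{\beta }|v|_{1+\beta ,\infty }$. When $\alpha =1$, the modulus of
the added term has integral at most
$N^{j\varepsilon }|\nabla v_{j}|_{0}\int_{|y|\leq 1}|y|^{1+\varepsilon }\nu (dy)$,
and the last integral is finite by the definition of $\alpha $. Both bounds
are summable, so Fubini's theorem gives the absolute convergence and
$Lv=\sum_{j}Lv_{j}$. Finally,
$(Lv)\ast \varphi _{j}=\sum_{k}L(v_{k}\ast \varphi _{j})=Lv_{j}$, since only
the terms with $|k-j|\leq 1$ are nonzero.
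\end{proof}

In \cite{mx}, $Lv$ is defined on $\Ct{1+\beta }(\R^{d})$ as the sum of the
series in (ii), so the two definitions agree.

\section{Proof of the main theorem}

We begin with the two inequalities for $\Gamma $.

\begin{lemma}
\label{up}If $v\in C_{b}^{\infty }$ and $t>0$, then
$t\,|\Gamma (P_{t}v)|_{0}\leq |v|_{0}^{2}$.
\end{lemma}

\begin{proof}
Let $g\in C_{b}^{\infty }$. Expanding the square in (\ref{gam}) gives
$\Gamma (g)=L|g|^{2}-2\operatorname{Re}(\bar{g}Lg)$, and Jensen's inequality
gives
\begin{equation*}
\Gamma (P_{s}g)(x)=\int \big| \mathbf{E}[g(x+Z_{s}+y)-g(x+Z_{s})]\big| ^{2}\nu (dy)
\leq P_{s}\Gamma (g)(x).
\end{equation*}
Use the product rule and these two facts with $g=P_{t-s}v$:
\begin{equation*}
\frac{d}{ds}P_{s}\big( |P_{t-s}v|^{2}\big) =P_{s}\Gamma (P_{t-s}v)\geq \Gamma (P_{t}v),
\quad 0<s<t.
\end{equation*}
Hence $t\,\Gamma (P_{t}v)\leq P_{t}(|v|^{2})-|P_{t}v|^{2}\leq |v|_{0}^{2}$.
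\end{proof}

The next lemma is the only place where \textbf{B} is used.

\begin{lemma}
\label{low}There is $C_{1}>0$ such that
$|v|_{0}^{2}\leq C_{1}\tau _{j}|\Gamma (v)|_{0}$ for all $v\in X_{j}$, $j\geq 1$.
\end{lemma}

\begin{proof}
Let $\varepsilon \in (0,1]$ and $R=\varepsilon N^{-j}$. By Taylor's formula,
\begin{equation*}
|y\cdot \nabla v(x)|\leq |v(x+y)-v(x)|+R\,|y|\,|D^{2}v|_{0},\quad |y|\leq R.
\end{equation*}
Take norms in $L^{2}(\{|y|\leq R\},\,w(R)\nu (dy))$. On the left apply
\textbf{B} to the real and imaginary parts of $\nabla v(x)$, and in the last
term apply (\ref{w2}). This gives
\begin{equation*}
c_{0}R\,|\nabla v(x)|\leq \big( w(R)\Gamma (v)(x)\big) ^{1/2}+CR^{2}|D^{2}v|_{0}.
\end{equation*}
Now take the supremum over $x$. Since $w(R)\leq \tau _{j}$, Lemma \ref{bern}
yields
\begin{equation*}
c\,\varepsilon |v|_{0}\leq \big( \tau _{j}|\Gamma (v)|_{0}\big) ^{1/2}
+C\varepsilon ^{2}|v|_{0},
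\end{equation*}
with $c,C$ independent of $\varepsilon $. Choose
$\varepsilon =1\wedge \frac{c}{2C}$.
\end{proof}

\begin{corollary}
\label{dec}For $v\in X_{j}$, $j\geq 1$, and $t\geq 0$,
\begin{equation*}
|P_{t}v|_{0}\leq 2e^{-ct/\tau _{j}}|v|_{0}.
\end{equation*}
\end{corollary}

\begin{proof}
Let $\theta =4C_{1}\tau _{j}$. As $P_{\theta }v\in X_{j}$, Lemmas \ref{low}
and \ref{up} give
\begin{equation*}
|P_{\theta }v|_{0}^{2}\leq C_{1}\tau _{j}|\Gamma (P_{\theta }v)|_{0}
\leq \tfrac{1}{4}|v|_{0}^{2}.
\end{equation*}
Iterating, $|P_{t}v|_{0}\leq 2^{-\lfloor t/\theta \rfloor }|v|_{0}\leq
2^{1-t/\theta }|v|_{0}$.
\end{proof}

\subsection{Estimates of the smooth blocks}

Let $f\in \Ct{\beta }(H_{T})$, write $\rho =\rho _{\lambda }(T)$, and define
\begin{equation*}
u(t,x)=\int_{0}^{t}e^{-\lambda (t-s)}\mathbf{E}f(s,x+Z_{t-s})\,ds,\quad (t,x)\in H_{T}.
\end{equation*}
This function is bounded, Borel, and continuous in $x$. We suppress the
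variable $x$. By Fubini's theorem, the blocks $u_{j}(t)\in X_{j}$ are
\begin{equation}
u_{j}(t)=\int_{0}^{t}e^{-\lambda (t-s)}P_{t-s}f_{j}(s)\,ds.  \label{duh}
\end{equation}

\begin{proposition}
\label{blocks}For every $j\geq 0$,
\begin{equation}
u_{j}(t)=\int_{0}^{t}[Lu_{j}-\lambda u_{j}+f_{j}](r)\,dr,\quad t\in [0,T].  \label{eqj}
\end{equation}
Furthermore, for $0\leq t'<t\leq T$ and $\mu \in [0,1]$,
\begin{align}
|u_{j}|_{0}&\leq \rho \,|f_{j}|_{0}, &&j\geq 0,  \label{b1} \\
|u_{j}|_{0}&\leq C\tau _{j}|f_{j}|_{0}, &&j\geq 1,  \label{b2} \\
|u_{j}(t)-u_{j}(t')|_{0}&\leq C\tau _{j}^{\mu }(t-t')^{1-\mu }|f_{j}|_{0}, &&j\geq 1,  \label{b3} \\
|u_{0}(t)-u_{0}(t')|_{0}&\leq C(1+\rho )(t-t')|f_{0}|_{0}.  \label{b4}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{dyn}),
\begin{equation*}
e^{-\lambda (t-s)}P_{t-s}f_{j}(s)=f_{j}(s)+
\int_{s}^{t}(L-\lambda )e^{-\lambda (r-s)}P_{r-s}f_{j}(s)\,dr.
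\end{equation*}
Integrating over $s\in [0,t]$ gives (\ref{eqj}). The integrals and $L$ may be
interchanged because every $x$-derivative of $f_{j}$ is bounded on $H_{T}$.

Estimate (\ref{b1}) follows from (\ref{duh}) and
$\int_{0}^{T}e^{-\lambda s}ds\leq \rho $. Estimate (\ref{b2}) follows from
(\ref{duh}), Corollary \ref{dec} and
$\int_{0}^{\infty }e^{-cs/\tau _{j}}ds=\tau _{j}/c$.

By (\ref{b1}), $\lambda |u_{j}|_{0}\leq |f_{j}|_{0}$. Therefore (\ref{eqj})
and Lemma \ref{cont}(i) give
\begin{equation*}
|u_{j}(t)-u_{j}(t')|_{0}\leq (t-t')\big( C\tau _{j}^{-1}|u_{j}|_{0}+2|f_{j}|_{0}\big) .
\end{equation*}
For $j=0$, this and (\ref{b1}) prove (\ref{b4}). For $j\geq 1$, (\ref{b2})
shows that the right side is at most $C(t-t')|f_{j}|_{0}$, and also that the
left side is at most $C\tau _{j}|f_{j}|_{0}$. Since
$a\wedge b\leq a^{\mu }b^{1-\mu }$ for $a,b>0$, we get (\ref{b3}).
\end{proof}

\subsection{Summation of the blocks}

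\textsc{Existence and estimates.} Recall that
$|f_{j}|_{0}\leq \tau _{j}^{\beta }|f|_{\beta ,\infty }$. By the definition of
the norms, (\ref{b1}) gives (\ref{e1}). Next, (\ref{b2}) and the case $j=0$ of
(\ref{b1}) give (\ref{e2}), so $u\in \Ct{1+\beta }(H_{T})$. Likewise
(\ref{b3}) and (\ref{b4}) give (\ref{e3}); the constant is independent of
$\mu $ because $\tau _{0}^{-\mu }\leq 1\vee \tau _{0}^{-1}$. The series
$\sum_{j}f_{j}$, $\sum_{j}u_{j}$ and, by Lemma \ref{cont}(ii), $\sum_{j}Lu_{j}$
converge uniformly on $H_{T}$ to $f$, $u$ and $Lu$. Summing (\ref{eqj}) over
$j$, we obtain (\ref{int}).

\textsc{Uniqueness.} Let $v\in \Ct{1+\beta }(H_{T})$ satisfy (\ref{int}) with
$f=0$. Convolving with $\varphi _{j}$ and using Lemma \ref{cont}(ii), we get
\begin{equation*}
v_{j}(t)=\int_{0}^{t}(L-\lambda )v_{j}(s)\,ds.
\end{equation*}
By Lemma \ref{cont}(i) and induction on $n$,
\begin{equation*}
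|v_{j}(t)|_{0}\leq \frac{(C\tau _{j}^{-1}+\lambda )^{n}t^{n}}{n!}
\sup_{s\leq T}|v_{j}(s)|_{0},\quad n\geq 0.
\end{equation*}
Letting $n\rightarrow \infty $ shows that every $v_{j}$ vanishes, so $v=0$.
Theorem \ref{main} is proved. \qed

\section{Appendix}

It remains to verify (\ref{w1}) and (\ref{w2}). Part (i) below is the usual
Potter-type bound for O-RV functions (see \cite[Chapter 2]{bgt}), and
(\ref{w2}) is \cite[Lemma 9(i)]{mx}. Since $w$ is monotone, both have short
direct proofs.

\begin{lemma}
\label{orv}Let $\nu \in \mathfrak{A}^{\alpha }$, and let $w$ be O-RV at zero
and satisfy \textbf{A}.

(i) If $0<p<p_{1}$ and $q>q_{1}$, there is $C$ such that
\begin{equation*}
C^{-1}\Big( \frac{R}{r}\Big) ^{p}\leq \frac{w(R)}{w(r)}\leq
C\Big( \frac{R}{r}\Big) ^{q},\quad 0<r\leq R\leq 1.
\end{equation*}

(ii) Estimates (\ref{w1}) and (\ref{w2}) hold.
\end{lemma}

\begin{proof}
(i) By (\ref{ind}), there is $a>1$ with $r_{1}(1/a)<a^{-p}$ and
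$r_{1}(a)<a^{q}$. Hence, for some $x_{0}\in (0,1]$,
\begin{equation*}
a^{p}\leq \frac{w(x)}{w(x/a)}\leq a^{q},\quad 0<x\leq x_{0}.
\end{equation*}
If $R\leq x_{0}$ and $a^{n}\leq R/r<a^{n+1}$, iteration and monotonicity give
$a^{np}\leq w(R)/w(r)\leq a^{(n+1)q}$, which proves the claim. In general,
replace $r$ and $R$ by $r\wedge x_{0}$ and $R\wedge x_{0}$. This changes
$r,R,w(r),w(R)$ only by bounded factors.

(ii) The lower bound in (i) with $R=1$ gives (\ref{w1}). The first inequality
in (\ref{w2}) holds because $s^{2}\leq m(s)$ for $s\leq 1$. For the second,
Fubini's theorem gives
\begin{equation*}
w(R)\int m\Big( \frac{|y|}{R}\Big) \nu (dy)=
\int_{0}^{\infty }m'(s)\frac{w(R)}{w(Rs)}\,ds.
\end{equation*}
By \textbf{A}, we can take $q<1$ in (i) if $\alpha <1$, and $q<2$ otherwise.
The integral over $(0,1)$ is then at most
$C\int_{0}^{1}m'(s)s^{-q}ds<\infty $. If $\alpha \leq 1$, then $m'=0$ on
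$(1,\infty )$ and we are done. If $\alpha >1$, then $m'=1$ on $(1,\infty )$,
and we can take $p>1$. Splitting the integral at $s=1/R$, we obtain
\begin{equation*}
\int_{1}^{\infty }\frac{w(R)}{w(Rs)}\,ds\leq C\int_{1}^{\infty }s^{-p}ds+
\frac{w(R)}{R}\int_{|y|>1}|y|\,\nu (dy).
\end{equation*}
By (\ref{w1}) and (\ref{tail}), this is bounded uniformly in $R\in (0,1]$.
\end{proof}

\end{document}
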